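# Convergence rates for nonlinear Poisson learning and Wasserstein stability of the $p$-Laplace equation with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Poisson learning with the graph $p$-Laplacian in the singular range $1<p\le d$, where the continuum limit is a $p$-Poisson equation with measure data. The analysis has three parts. (1) For sources of bounded total variation, the continuum solution and its gradient depend continuously on the source in the Wasserstein-1 distance, with modulus $|\log\delta|^{-\alpha}$. (2) A logarithm is necessary for every $p\neq2$, while at finite sums of Dirac masses the modulus is a power. (3) Every graph solution is algebraically close to an exact continuum solution with an algebraically perturbed source. It follows that nonlinear Poisson learning on random geometric graphs converges for arbitrary measure data whenever $\varepsilon\to0$ and $n\varepsilon^d/\log n\to\infty$. The rate is algebraic for finitely many interior labels and logarithmic in general. For $p\ne2$ and polynomial bandwidths, the logarithmic rate is optimal up to its exponent.

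## 1 Introduction

### 1.1 Motivation

Poisson learning [9] classifies the vertices of a graph by placing sources and sinks at the labeled vertices and solving a Poisson equation. It was introduced together with a nonlinear version, in which the graph $p$-Laplacian replaces the graph Laplacian. For data with density $\rho$ on $\Omega\subset\mathbb R^d$, the expected continuum limit is the Neumann problem
$$-\operatorname{div}\big(\rho^2|\nabla u|^{p-2}\nabla u\big)=\mu,\tag{1.1}$$
where the signed measure $\mu$ carries the labels.

For $p>d$, measures lie in the dual of $W^{1,p}$ and (1.1) is variational [7]. This is also the range in which hard label constraints can survive the limit [26]. For $p\le d$, solutions are unbounded and have infinite energy in general.

Bungert, Calder, Mihailescu, Houssou and Yuan [8] treated $p=2$. They proved algebraic rates for bandwidths above roughly $n^{-1/(3d)}$ and asked for rates at smaller bandwidths. Their argument rests on Lipschitz dependence of the solution on $\mu$ in the Wasserstein-1 distance, proved by duality, and on smoothing with the graph heat kernel. Both tools require linearity. So do the spectral estimates for sparser graphs in [2, 17].

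For $p\ne2$ the main obstacle is already in the continuum. Solutions of (1.1) are obtained by compactness, along subsequences [3, 4, 10], and much is known about their regularity (see [11]). For $p<d$, published results that compare two solutions need extra hypotheses, usually that $\mu$ does not charge sets of zero capacity [5, 10]; see [25] for an account. The closest precedents to our estimate are the uniqueness proofs for $p=d$ in [14, 19], which work slightly below the natural exponent. We know of no earlier modulus of continuity, in a weak distance, for general sources and $2\ne p<d$.

This paper determines the form of that modulus and derives the convergence rates that follow from it. The **proof strategy** is as follows.

1. We dominate two solutions by one positive supersolution $z$. Their quotients by $z$ have much less energy than the solutions themselves, and $z^{p-1}$ is a Muckenhoupt weight. A weighted Lipschitz truncation then gives logarithmic stability. We also show that the logarithm is necessary, and that it disappears at atomic sources (Section 2).
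2. For bounded sources we compare the graph and continuum energies (Section 3).
3. We regularize the graph equation by an obstacle problem, which changes the solution on few vertices and does not increase the mass of the source (Section 4).
4. We combine these results in Section 5.

Several ingredients are borrowed. Truncation estimates come from [3, 4], and testing with quotients from [12]. Lipschitz truncation goes back to [1, 23], the choice of a good level to [13], and its use with Muckenhoupt weights to [6]. The obstacle problem is a nonlinear form of partial balayage [20]. Section 3 follows [8, 18].

### 1.2 Setting and main results

**Assumption 1.1.** We have $d\ge2$ and $1<p\le d$. The set $\Omega\subset\mathbb R^d$ is a bounded connected Lipschitz domain. The probability density $\rho$ is Lipschitz and bounded away from zero. The kernel $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, vanishes on $(1,\infty)$, and is continuous and positive at $0$.

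Let $\mathcal M$ be the set of signed measures on $\overline\Omega$ with $\mu(\overline\Omega)=0$ and $|\mu|(\overline\Omega)\le1$. By homogeneity, the bound $1$ is no restriction. We compare sources and solutions by
$$W(\mu,\nu)=\sup_{\operatorname{Lip}\varphi\le1}\int\varphi\,d(\mu-\nu),\qquad \mathcal D(u,v)=\int_\Omega|u-v|^{p-1}+|\nabla u-\nabla v|^{p-1}\,dx .$$
Write $t^{\langle p-1\rangle}=|t|^{p-2}t$, and let $u_\mu$ be the solution of (1.1), normalized by $\int\rho\,u_\mu^{\langle p-1\rangle}=0$. It is defined precisely in Theorem 2.4, which shows that
$$\mathcal D(u_\mu,u_\nu)\le C\log\Big(2+\frac1{W(\mu,\nu)}\Big)^{-\alpha}\qquad\text{for all }\mu,\nu\in\mathcal M.\tag{1.2}$$
For every $p\neq2$, Theorem 2.6 shows that (1.2) fails when $\alpha$ is large. In particular, the Lipschitz stability in [8] has no analogue with any Hölder exponent.

Let $\mathcal X_n=\{x_1,\dots,x_n\}$ be an i.i.d. sample from $\rho$, and let $\varepsilon$ be the bandwidth. Put $\sigma_\eta=\int\eta(|z|)|z_1|^p\,dz$ and
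$$\mathcal E(w)=\frac1{\sigma_\eta n^2\varepsilon^{d+p}}\sum_{x,y\in\mathcal X_n}\eta\Big(\frac{|x-y|}\varepsilon\Big)|w(x)-w(y)|^p,\qquad \varkappa=\varepsilon+\frac{\log n}{n\varepsilon^d}.$$
For $\mu_n\in\mathcal M$ supported on $\mathcal X_n$, let $u_n$ be the minimizer of $\frac1p\mathcal E(w)-\int w\,d\mu_n$ with $\sum_xu_n(x)^{\langle p-1\rangle}=0$. Usually $\mu_n=\tau_\#\mu$, where $\tau$ is the closest point projection onto $\mathcal X_n$. In that case Theorem 5.1 gives, with high probability,
$$\int_\Omega|u_n-u_\mu|^{p-1}\le\begin{cases}C|\log\varkappa|^{-\alpha}&\text{for all }\mu\in\mathcal M,\\ C_\mu\,\varkappa^{\alpha}&\text{for finitely many interior labels.}\end{cases}$$
Theorem 5.2 gives a logarithmic lower bound for the first line. We do not determine the optimal exponents, and we treat only scalar labels.

### 1.3 Calculus on random geometric graphs

We use [8, Theorem 3.7]. Let $n^{-1/d}<\delta\le c$ and $0<\lambda\le c$. With probability at least $1-Cn\exp(-cn\delta^d\lambda^2)$, there are a density $\rho_n$ and a map $\Pi:\Omega\to\mathcal X_n$ pushing $\rho_n\,dx$ to the empirical measure, with $|\Pi x-x|\le\delta$ and $|\rho_n-\rho|\le C(\delta+\lambda)$.

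We take $\lambda=\theta$ and $\delta=\theta\varepsilon$, where $\theta^{d+2}=C_0\log n/(n\varepsilon^d)$ and $C_0$ is large. If $\varkappa$ is small, this event has probability at least $1-Cn^{-2}$. Sections 3 and 4 work on this event and are otherwise deterministic.

We identify a graph function $w$ with $w\circ\Pi$ and set
$$Dw(x,y)=w(x)-w(y),\qquad J(x,y)=\frac{\eta(|\Pi x-\Pi y|/\varepsilon)}{\sigma_\eta\varepsilon^{d+p}}\rho_n(x)\rho_n(y).$$
Then $\mathcal E(w)=\iint J|Dw|^p$, which makes sense for all $w\in L^p(\Omega)$. For some $r_\eta>0$,
$$c\,\mathbf 1_{|x-y|\le r_\eta\varepsilon}\le\varepsilon^{d+p}J(x,y)\le C\,\mathbf 1_{|x-y|\le2\varepsilon}.\tag{1.3}$$
A graph function $u$ *has source* $\mu_n$ if
$$\iint J\,(Du)^{\langle p-1\rangle}Dw=\int w\,d\mu_n\quad\text{for all graph functions }w.\tag{1.4}$$

### 1.4 Notation

Constants $c,C>0$ depend only on the data in Assumption 1.1 and on $\Lambda$ in (2.1). The exponent $\alpha>0$ depends only on $d,p$ and may decrease from line to line. We write $p'=p/(p-1)$, $d'=d/(d-1)$ and $T_k(t)=\max(-k,\min(k,t))$. Averages are denoted by $\operatorname{avg}$.

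Let $\mathsf M$ be the Hardy–Littlewood maximal operator, applied after extension by zero. For $x\in\Omega$ and $r\le2\operatorname{diam}\Omega$ we have $|\Omega\cap B(x,r)|\ge cr^d$. The Poincaré inequality and telescoping give, at Lebesgue points of $w\in W^{1,p}(\Omega)$,
$$\operatorname*{avg}_{\Omega\cap B(x,r)}|w-w(x)|\le Cr\,\mathsf M(\nabla w)(x).\tag{1.5}$$

Let $\Omega_h=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>h\}$. For small $h$ there is a diffeomorphism $S_h$ of $\mathbb R^d$ with $\|S_h-\mathrm{id}\|_{C^1}\le Ch$ and $S_h(\Omega)\subset\Omega_{4h}$ [15, Lemma 2.1]. With a standard mollifier $\varphi_h$ supported in $B(0,h)$, put $R_hw=(\varphi_h*w)\circ S_h$. Then
$$\|R_hw\|_p\le C\|w\|_p,\qquad\|R_hw-w\|_p\le Ch\|\nabla w\|_p.\tag{1.6}$$

## 2 The $p$-Poisson equation with measure data and its stability

In Sections 2.1 and 2.2 we allow any Carathéodory field $A(\xi)=A(x,\xi)$ such that, for $t\in\mathbb R$ and $\xi,\zeta\in\mathbb R^d$,
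$$\begin{gathered}A(t\xi)=t^{\langle p-1\rangle}A(\xi),\qquad|A(\xi)-A(\zeta)|\le\Lambda(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|,\\ \mathsf e(\xi,\zeta):=(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\ge\Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2.\end{gathered}\tag{2.1}$$
Distinguishing the cases $|\xi-\zeta|\le s|\zeta|$ and $|\xi-\zeta|>s|\zeta|$ gives
$$|\xi-\zeta|^p\le s^p|\zeta|^p+Cs^{-1}\mathsf e(\xi,\zeta),\qquad0<s\le1.\tag{2.2}$$
If $\mu\in W^{1,p}(\Omega)^*$ annihilates constants, its *weak solution* is the unique $u\in W^{1,p}(\Omega)$ with
$$\int A(\nabla u)\cdot\nabla\varphi=\langle\mu,\varphi\rangle\quad\text{for all }\varphi\in W^{1,p}(\Omega),\qquad\int\rho\,u^{\langle p-1\rangle}=0.\tag{2.3}$$
We call a source *bounded* if it has a density in $L^\infty$, and then write $u_\mu$ for its weak solution.

### 2.1 Basic estimates

Testing (2.3) with $T_k(u-c)$ gives
$$\int_{\{|u-c|<k\}}|\nabla u|^p\le C\|\mu\|_1k\qquad(c\in\mathbb R,\ k>0).\tag{2.4}$$

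**Lemma 2.1.** *There is $m=m(d,p)>p-1$ with the following property. If $w\in W^{1,p}(\Omega)$ has median zero and $\int|\nabla T_kw|^p\le Mk$ for all $k$, then $\int|w|^m+|\nabla w|^m\le C(M)$.*

*Proof.* The Sobolev–Poincaré inequality for $T_kw$ in $L^{d'p}$ gives $|\{|w|\ge k\}|\le Ck^{-d'(p-1)}$. Hence $|\{|\nabla w|>s\}|\le Cks^{-p}+Ck^{-d'(p-1)}$. Take $k=s^{1/\sqrt{d'}}$. ∎

If $\|\mu\|_1\le2$, the lemma applies to $u_\mu$ minus a median, and the normalization then bounds the median. Thus
$$\int_E|u_\mu|^{p-1}+|\nabla u_\mu|^{p-1}\le C|E|^\alpha\qquad(E\subset\Omega).\tag{2.5}$$

**Lemma 2.2.** *Suppose $\int|u|^{p-1}+|v|^{p-1}\le C$ and $\int\rho\,v^{\langle p-1\rangle}=0$. If $|\int\rho\,u^{\langle p-1\rangle}|+\int|u-v-b|^{p-1}\le Ct$ for some $b\in\mathbb R$ and $t\le1$, then $|b|\le Ct^\alpha$.*

*Proof.* Clearly $|b|\le C$, and Hölder's inequality gives $|\int\rho\,(v+b)^{\langle p-1\rangle}|\le Ct^\alpha$. The function $(v+b)^{\langle p-1\rangle}-v^{\langle p-1\rangle}$ has the sign of $b$. Its modulus is at least $c|b|^{\max(1,p-1)}$ on $\{|v|\le C\}$, a set of measure at least $|\Omega|/2$. Integrate it against $\rho$. ∎

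**Lemma 2.3.** *Let $\mu,\nu$ be bounded sources with $L^1$ norms at most $2$. Put $u=u_\mu$ and $v=u_\nu+b$, where $b$ is chosen so that $u-v$ has median zero. Suppose that for some $t\le1$, $\lambda\in[1,1+t]$ and $E\subset\Omega$,*
$$|\Omega\setminus E|+\int_{E\cap\{|u-\lambda v|<1\}}\mathsf e(\nabla u,\lambda\nabla v)\le Ct.$$
*Then $\mathcal D(u_\mu,u_\nu)\le Ct^\alpha$.*

*Proof.* By (2.5), $|b|\le C$. Let $S=|u|+|v|$, $k\ge1$ and $\psi=(1-S/k)_+T_1(u-\lambda v)$. We use (2.4), Hölder's inequality on $\Omega\setminus E$, and (2.2) with $s=\sqrt t$ on $E$. This gives
$$\|\nabla\psi\|_1\le Ck^{-1/p'}+Ck^{1/p}t^{1/p'}+C(t^{p/2}k+t^{1/2})^{1/p}.$$
Moreover,
$$\|\psi-T_1(u-v)\|_1\le\int\min(1,S/k)+\min(2,tS)\le C(k^{-\alpha}+t^\alpha).$$
Take $k$ to be a small negative power of $t$. By the Poincaré inequality, $T_1(u-v)$ is within $Ct^\alpha$ of a constant in $L^1$. Its median is zero, so $\|T_1(u-v)\|_1\le Ct^\alpha$.

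Let $\ell=t^{\alpha/2}$ and $E'=\{|u-v|<\ell\}$, so that $|\Omega\setminus E'|\le C\ell$. Testing with $T_\ell(u-v)$ gives $\int_{E'}\mathsf e(\nabla u,\nabla v)\le4\ell$. On $E'$, raise (2.2) with $s=\sqrt\ell$ to the power $1/p'$ and integrate. On $\Omega\setminus E'$, use (2.5). We obtain $\mathcal D(u,v)\le Ct^\alpha$, and Lemma 2.2 bounds $b$. ∎

### 2.2 Stability

**Theorem 2.4 (Wasserstein stability).** *The map $\mu\mapsto u_\mu$ extends from bounded sources to all of $\mathcal M$, and the extension satisfies (1.2). The function $u_\mu$ satisfies (2.3) for all Lipschitz $\varphi$. It is the weak solution whenever $\mu\in W^{1,p}(\Omega)^*$.*

As usual [3], the gradient of $u_\mu$ is defined by $\nabla T_ku_\mu=\mathbf 1_{\{|u_\mu|<k\}}\nabla u_\mu$.

*Proof.* Until Step 5, let $\mu,\nu$ be bounded, and let $u,v$ be as in Lemma 2.3. By (2.5) we may assume that $\delta=W(\mu,\nu)>0$ is small. Set
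$$N=\log\frac1\delta,\qquad t=N^{-1/(4p)},\qquad a=\min(1,p-1),\qquad s_0=N^{-2/a},\qquad G=|\nabla u|+|\nabla v|.$$

**Step 1: A common majorant.** Let $z\in W^{1,p}(\Omega)$ solve the Neumann problem
$$-\operatorname{div}A(\nabla z)+z^{\langle p-1\rangle}=1+|\mu|+|\nu|+|u|^{p-1}+|v|^{p-1}.$$
By comparison, $z\ge\max(1,|u|,|v|)$. Integrating the equation gives $\int z^{p-1}\le C$. Hence $-\operatorname{div}A(\nabla z)$ has $L^1$ norm at most $C$, and (2.4) yields $\int_{\{z<k\}}(G+|\nabla z|)^p\le Ck$.

By (2.5), we can take $K$ to be a fixed negative power of $\delta$ such that
$$|\{z>K\}|+\int_{\{z>K\}}G^{p-1}\le C\delta.\tag{2.6}$$
Put $y=\min(z,K)^{p-1}$. Summing over dyadic levels of $z$ gives
$$\int y\,z^{-p}(G+|\nabla z|)^p\le CN.\tag{2.7}$$

The function $\min(z,K)$ is a positive supersolution of the Neumann problem for $-\operatorname{div}A(\nabla\,\cdot)+(\cdot)^{p-1}$. The weak Harnack inequality [27] holds for all exponents below $d(p-1)/(d-p)$, and in particular for $p-1$. It gives $\operatorname{avg}_{\Omega\cap B}y\le C\operatorname{ess\,inf}_{\Omega\cap B}y$ on small balls $B$. Near $\partial\Omega$ we apply it after a bi-Lipschitz flattening and even reflection, which preserve the structure conditions. On large balls the same bound follows from $y\ge1$ and $\int y\le C$.

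Thus $\mathsf My\le Cy$ a.e. in $\Omega$. The Fefferman–Stein inequality $\int(\mathsf Mh)^py\le C\int|h|^p\mathsf My$ [16] now gives
$$\int_\Omega(\mathsf Mh)^py\le C\int_\Omega|h|^py.\tag{2.8}$$

**Step 2: Quotients have less energy.** Let $\ell=\max(1,s_0z)$ and $\omega=(u,v,\ell)/z$, so that $s_0\le|\omega|_\infty\le1$. Let $T_s$ act componentwise, and put $n_s=1+s^{p-1}N$. We claim that for $0<s\le2$,
$$\int y\,|\nabla T_s\omega|^p\le Cs\,n_s^{1/2}.\tag{2.9}$$
Let $w$ be one of $u,v,1$, and let $q=w/z$. Test the equation for $w$ with $T_sq$, test the equation for $z$ with $\frac1p|T_sq|^p$, and subtract. Since $z\nabla q=\nabla w-q\nabla z$, homogeneity gives
$$\int_{\{|q|<s\}}z^{-1}\mathsf e(\nabla w,q\nabla z)\le Cs.$$
By (2.2), on $\{|q|<s\}$ we have
$$|z\nabla q|^p\le n_s^{-p/2}s^p|\nabla z|^p+Cn_s^{1/2}\mathsf e(\nabla w,q\nabla z).$$
Multiply by $yz^{-p}\le z^{-1}$, integrate, and use (2.7). This proves (2.9), because $\omega_3=\max(1/z,s_0)$.

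The sets
$$U_s=\{s/4<|\omega|_\infty\le s/2,\ z\le K\},\qquad s=2,1,\tfrac12,\dots,$$
partition $\{z\le K\}$, and $O(\log N)$ of them are nonempty. On $U_s$ we have $G\le Cz|\nabla T_s\omega|+Cs|\nabla z|$. Therefore
$$\int_{U_s}G^p/z\le Cs\,n_s.\tag{2.10}$$

**Step 3: Lipschitz truncation.** Define
$$\psi_\lambda=T_1\Big(\frac{u-\lambda v}\ell\Big),\qquad f=\frac1t\int_1^{1+t}\psi_\lambda\,d\lambda,\qquad g=\frac1t\int_1^{1+t}(\lambda^{p-1}-1)\psi_\lambda\,d\lambda.$$
Then $|f|\le1$ and $|g|\le Ct$. We can write $(f,g)=\Phi(\omega)$, where $\Phi$ is bounded and $0$-homogeneous on $\mathbb R^2\times(0,\infty)$. Averaging over $\lambda$ gives
$$|\nabla\Phi(\omega)|\le\frac C{t|\omega|_\infty}.$$
Indeed, the integrands have gradient at most $C/\omega_3$, and zero gradient unless $|\omega_1-\lambda\omega_2|\le\omega_3$. This settles the case $|\omega|_\infty\le4\omega_3$. Otherwise that inequality forces $|\omega_2|\ge c|\omega|_\infty$, and it holds on an interval of $\lambda$ of length at most $2\omega_3/|\omega_2|$.

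Consequently, for $x\in U_s$ and any $x'\in\Omega$,
$$|\Phi(\omega(x))-\Phi(\omega(x'))|\le\frac C{ts}|T_s\omega(x)-T_s\omega(x')|_\infty.\tag{2.11}$$
If the last norm is at least $s/8$, this holds because $\Phi$ is bounded. If not, $\omega(x')$ is untruncated, and the segment from $\omega(x)$ to $\omega(x')$ stays in $\{|\cdot|_\infty\ge s/8\}$.

Set $H=(ts)^{-1}\mathsf M(\nabla T_s\omega)$ on $U_s$ and $H=\infty$ on $\{z>K\}$. Let $E_L=\{H\le L\}$, with non-Lebesgue points removed. By (2.11) and (1.5), for $x\in E_L$ the average of $|f-f(x)|+|g-g(x)|$ over $\Omega\cap B(x,r)$ is at most $CLr$. Hence $f$ and $g$ are $CL$-Lipschitz on $E_L$.

Hölder's inequality and (2.8)–(2.10) give
$$\int_{\{z\le K\}}G^{p-1}H\le\sum_s\frac C{ts}(sn_s)^{1/p'}(sn_s^{1/2})^{1/p}\le\frac Ct\,N^{1-1/(2p)}=CtN.$$
The left side dominates $\int_0^\infty\big(L\int_{\{L<H<\infty\}}G^{p-1}\big)\frac{dL}L$, and the interval $[\delta^{-1/4},\delta^{-1/2}]$ has $dL/L$-measure $N/4$. Together with (2.6), this gives an $L$ in that interval with
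$$L\int_{\Omega\setminus E_L}G^{p-1}\le Ct.\tag{2.12}$$
Since $\int_{\{z\le K\}}H^p\le N^C$, we also have $|\Omega\setminus E_L|\le Ct$.

**Step 4: Testing the equations.** Extend $f|_{E_L}$ and $g|_{E_L}$ to $CL$-Lipschitz functions $\hat f,\hat g$ on $\mathbb R^d$ with $|\hat g|\le Ct$. Then
$$\int A(\nabla u)\cdot\nabla\hat f-A(\nabla v)\cdot\nabla(\hat f+\hat g)=\int\hat f\,d(\mu-\nu)-\int\hat g\,d\nu\le CL\delta+Ct\le Ct.$$
By (2.12), the set $\Omega\setminus E_L$ contributes $O(t)$ to the left side. On $E_L$, the integrand is a.e. the average over $\lambda$ of $F_\lambda\cdot\nabla\psi_\lambda$, where $F_\lambda=A(\nabla u)-A(\lambda\nabla v)$. So for some $\lambda\in[1,1+t]$,
$$\int_{E_L}F_\lambda\cdot\nabla\psi_\lambda\le Ct.$$

Let $w=u-\lambda v$. On $\{s_0z\le1\}$, the integrand equals $\mathbf 1_{\{|w|<1\}}\mathsf e(\nabla u,\lambda\nabla v)$. On $\{s_0z>1\}$, it equals
$$\mathbf 1_{\{|w|<s_0z\}}\frac1{s_0z}F_\lambda\cdot\Big(\nabla w-\frac wz\nabla z\Big).$$
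By (2.1), $F_\lambda\cdot\nabla w\ge c|F_\lambda||\nabla w|$. The last expression can therefore be negative only where $|\nabla w|\le Cs_0|\nabla z|$. There $|F_\lambda|\le Cs_0^a(G+|\nabla z|)^{p-1}$, so the expression is at least $-Cs_0^a(G+|\nabla z|)^p/z$. By (2.7), its negative part has integral at most $Cs_0^aN=C/N$ over $E_L$.

Thus $E=E_L\cap\{s_0z\le1\}$ satisfies
$$\int_{E\cap\{|w|<1\}}\mathsf e(\nabla u,\lambda\nabla v)\le Ct,\qquad|\Omega\setminus E|\le Ct+Cs_0^{p-1}\le Ct.$$
Lemma 2.3 gives (1.2) for bounded sources.

**Step 5: General sources.** For $\mu\in\mathcal M$, define $\mu_h$ by $\int\varphi\,\mu_h\,dx=\int R_h\varphi\,d\mu$. This is a bounded source in $\mathcal M$ with $W(\mu_h,\mu)\le Ch$.

For any bounded sources $\mu_j\in\mathcal M$ with $W(\mu_j,\mu)\to0$, the solutions and their gradients are Cauchy in $L^{p-1}$. The limit $u_\mu$ does not depend on the sequence. Estimates (1.2), (2.4) and (2.5) pass to the limit. So does (2.3) for Lipschitz $\varphi$, because the fluxes converge in $L^1$.

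Finally, suppose $\mu$ has a weak solution $u$, and put $X=A(\nabla u)\in L^{p'}$. Then $\int\varphi\,\mu_h=\int X_h\cdot\nabla\varphi$, where $X_h$ arises from $X$ by the change of variables $S_h$ and mollification. As $X_h\to X$ in $L^{p'}$, we get $u_{\mu_h}\to u$ in $W^{1,p}$. ∎

**Remark 2.5 (Dirichlet conditions).** Estimate (1.2) also holds for solutions with zero boundary values and $|\mu|(\Omega),|\nu|(\Omega)\le1$. In that case $W$ is defined by test functions vanishing on $\partial\Omega$. Omit medians and normalizations, and keep the same $z$. For $i=1,2$ the test functions $T_s\omega_i$ lie in $W^{1,p}_0$, so (1.5) for their zero extensions gives $|T_s\omega_i|\le C\operatorname{dist}(\cdot,\partial\Omega)\,\mathsf M(\nabla T_s\omega_i)$. Since $\Phi(0,0,\omega_3)=0$, the argument for (2.11) gives $|f|+|g|\le CL\operatorname{dist}(\cdot,\partial\Omega)$ on $E_L$. Hence $\hat f,\hat g$ can be chosen to vanish outside $\Omega$, and Steps 1–4 are otherwise unchanged.

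### 2.3 The logarithm is necessary

From now on $A(x,\xi)=\rho(x)^2|\xi|^{p-2}\xi$.

For $p\neq2$, the conductivity felt by a small perturbation depends on the gradient of the background solution. We choose a background for which two opposite cones conduct much better than the region between them. The field of a tiny dipole then travels along the cones with little loss.

**Theorem 2.6.** *Let $\Omega=B(0,1)$, let $\rho$ be constant, and let $p\ne2$. There is $\alpha'=\alpha'(d,p)$ such that for all small $\delta$ there exist $\mu,\nu\in\mathcal M$, with $\mu-\nu$ supported in $\overline B(0,\delta)$, satisfying*
$$W(\mu,\nu)\le\delta,\qquad\int_\Omega|u_\mu-u_\nu|^{p-1}\ge|\log\delta|^{-\alpha'}.$$

*Proof.* By scaling, take $A(\xi)=|\xi|^{p-2}\xi$. Write $(A_1,A_2)$ for the same map on $\mathbb R^2$. Set
$$N=\log\frac1\delta,\quad\beta=\frac{d-p+1/N}{p-1},\quad a=\min(1,p-1),\quad b=\max(1,p-1),\quad t=N^{-3/(b-a)}.$$
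Note that $c/N\le\beta\le C$.

**Step 1: Homogeneous functions.** Let $r=|x|$, and let $\vartheta$ be the angle between $x$ and $e_d$. Put $R(r)=r^{-\beta}$ for $r\ge\delta$ and $R(r)=\delta^{-2\beta}r^\beta$ for $r\le\delta$.

For Lipschitz $g$ on $[0,\pi/2]$ with $g(\pi/2)=0$, let $[g]\in W^{1,p}(\Omega)$ be the function that is odd in $x_d$ and equals $R(r)g(\vartheta)$ on $\Omega^+=\Omega\cap\{x_d>0\}$. With $\xi_g=(\beta g,g')$, its flux in $\Omega^+$ has the form
$$X=(R/r)^{p-1}(\mp Pe_r+Qe_\vartheta),\qquad(P,Q)=A(\xi_g),$$
with the upper sign for $r>\delta$. Any field of this form satisfies, for $r>\delta$,
$$\operatorname{div}X=r^{-d-1/N}\big(P/N+Q'+(d-2)Q\cot\vartheta\big).\tag{2.13}$$
For $r<\delta$ the analogous formula has prefactor $(R/r)^{p-1}/r$ and a bounded coefficient of $P$. We have $\int_0^1(R/r)^{p-1}r^{d-2}dr\le CN$, and the flux through spheres shrinking to $0$ tends to zero. So if $P$ is bounded and $Q$ has bounded variation, then $\varphi\mapsto\int_\Omega X\cdot\nabla\varphi$ is a measure on $\overline\Omega$. Its total variation, including the jump terms, is at most $CN(\|P\|_\infty+\|Q\|_{BV})$.

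**Step 2: Two profiles.** Let $I_1=[0,\pi/4]$ and $I_2=[\pi/4,\pi/2]$. Put $I=I_1$ if $p>2$ and $I=I_2$ if $p<2$. Let $g=\operatorname{dist}(\cdot,\partial I)$ on $I$ and $g=0$ elsewhere, so that $1\le|\xi_g|\le C$ on $I$.

Fix a smooth $\chi\ge0$ that vanishes near $0$ and equals $\exp((d-1)(\pi/2-\vartheta))$ on $I_2$. Then $\chi'+(d-2)\chi\cot\vartheta\le-1$ on $I_2$. Define $f$ by
$$A_2(\xi_f)=A_2(\xi_g)-t^b\chi,\qquad f(\pi/2)=0.$$
To solve this equation, let $\Psi(y,\cdot)$ be the inverse of the increasing bijection $A_2(y,\cdot)$. It is uniformly Lipschitz in $y$, because $|\partial_1A_2|\le C\partial_2A_2$. Hence there is a Lipschitz solution $f$. The difference $\phi=f-g$ satisfies $\phi'=O(|\phi|)-q$, where
$$q=\Psi\big(\beta g,A_2(\xi_g)\big)-\Psi\big(\beta g,A_2(\xi_g)-t^b\chi\big)\ge0.$$
On $I$, $q$ is comparable to $t^b\chi$. Off $I$, it equals $(t^b\chi)^{1/(p-1)}$. For both signs of $p-2$, it follows that $q\le Ct$ everywhere and $q\ge ct$ on $I_2$. Integrating from $\pi/2$ gives
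$$0\le\phi\le Ct,\qquad|\phi'|\le Ct,\qquad\phi\ge ct\ \text{ on }I_1.$$

Now let $(P,Q)=A(\xi_f)-A(\xi_g)$, so that $Q=-t^b\chi$. On $I_2$ we have $|P|\le Ct^b$, so the bracket in (2.13) is at least $t^b(1-C/N)>0$. On $I_1$, monotonicity gives
$$\beta\phi P+\phi'Q\ge c\,t^{a-1}\beta^2\phi^2,\qquad\text{hence}\qquad P\ge c\beta t^a-Ct^b/\beta\ge t^b(cN^2-CN).$$
So for large $N$ the bracket is positive on $I_1$ too. Therefore $X=A(\nabla[f])-A(\nabla[g])$ has $\operatorname{div}X\ge0$ in $\Omega^+\cap\{r>\delta\}$.

**Step 3: Comparison.** Let $v=[g]$ and let $\nu$ be its source. Let $m$ be the restriction of $|\operatorname{div}X|$ to $\Omega^+\cap\{r\le\delta\}$, extended oddly, and put $\mu=\nu+m$. These measures have total variation at most $CN$.

The measure $m$ is the sum of a bounded density on $\{r=\delta\}$ and a function bounded by a multiple of $r^{\beta(p-1)-p}$. That function lies in $L^s$ for some $s>d/p$. So $\mu\in W^{1,p}(\Omega)^*$, and its weak solution $u$ is odd by uniqueness.

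Testing with $(v-u)_+\mathbf 1_{\Omega^+}$ shows that $u\ge v$ in $\Omega^+$. Hence $u\ge[f]-\max\phi$ on $\partial\Omega^+$. In $\Omega^+$ the source of $[f]$ is at most $\mu$, so this inequality extends to $\Omega^+$. That is,
$$u-v\ge r^{-\beta}\phi(\vartheta)-\max\phi\qquad\text{in }\Omega^+\cap\{r>\delta\}.$$
The right side is at least $c\beta t$ when $1/4<r<1/2$ and $\vartheta$ is within $c\beta$ of a maximum point of $\phi$. This region has volume at least $c\beta^{d-1}$. Thus $\int|u-v|^{p-1}\ge N^{-C}$.

Divide both sources by $CN$. This changes only the exponent, and it gives $\mu,\nu,\mu-\nu\in\mathcal M$. Then $W(\mu,\nu)\le\delta$, since $\mu-\nu$ is supported in $\overline B(0,\delta)$. ∎

### 2.4 Improved rates for atomic data

**Theorem 2.7.** *Let $\mu=\sum_ia_i\delta_{y_i}\in\mathcal M$ be a finite sum with distinct $y_i\in\Omega$, $a_i\neq0$ and $\sum_i|a_i|=1$. Then*
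$$\mathcal D(u_\mu,u_\nu)\le C_\mu W(\mu,\nu)^\alpha\qquad\text{for all }\nu\in\mathcal M.$$

*Proof.* In this proof, constants may depend on $\mu$.

**Step 1: Reduction.** Call a bounded source *$h$-concentrated* if it has $L^1$ norm at most $2$, is supported in $\bigcup_i\overline B(y_i,h)$, and has integral $a_i$ over the $i$-th ball.

By Theorem 2.4 we may assume that $\nu$ is bounded and $W(\mu,\nu)\le h^2$ with $h$ small. Put $\zeta_i=(1-|x-y_i|/h)_+$. Testing $\mu-\nu$ with $\zeta_i$ and with $\sum_i\operatorname{sign}(a_i)\zeta_i$ gives
$$\Big|\int\zeta_i\nu-a_i\Big|\le h,\qquad\int\Big(1-\sum_i\zeta_i\Big)|\nu|\le h.$$
Hence $f=\sum_ia_i\zeta_i\nu/\int\zeta_i\nu$ is $h$-concentrated and $\|f-\nu\|_1\le Ch$. Test the two equations with $T_1(u_f-u_\nu-b)$ and apply Lemma 2.3 with $\lambda=1$ and $E=\Omega$. This gives $\mathcal D(u_f,u_\nu)\le Ch^\alpha$.

Since $\mu$ is a limit of $h$-concentrated sources, it remains to compare the solutions $u,v$ of two such sources.

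**Step 2: Behavior near a pole.** Take $y_i=0$ and put $\beta=(d-p)/(p-1)$. Estimate (2.4) is invariant under $u\mapsto r^\beta u(r\,\cdot)$. Apply the rescaled Lemma 2.1 on $B(x,|x|/2)$, followed by local boundedness [21] and the interior Hölder estimate for the gradient [24]. For small $|x|\ge2h$, this gives $|\nabla u(x)|\le C|x|^{-\beta-1}$ and the corresponding scale-invariant Hölder bound.

Thus, as $r\to0$ and $h/r\to0$, the functions $r^\beta u(r\,\cdot)$ subconverge modulo constants in $C^1_{\rm loc}(\mathbb R^d\setminus\{0\})$. Each limit $U$ is $p$-harmonic, has flux $a_i/\rho(y_i)^2$, and satisfies $|\nabla U|\le C|x|^{-\beta-1}$. In particular, $|U|\le C(1+|\Gamma|)$, where $\Gamma$ is the fundamental solution. By the Liouville theorem of Kichenassamy and Véron [22], a $p$-harmonic function on $\mathbb R^d\setminus\{0\}$ with this bound is an affine function of $\Gamma$. The flux fixes the coefficient of $\Gamma$.

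Consequently there are $r_0,c_i>0$ such that
$$\tfrac12c_i|x|^{-\beta-1}\le|\nabla u|,|\nabla v|\le2c_i|x|^{-\beta-1}\qquad\text{for }h/r_0\le|x|\le r_0.$$
Rename $h/r_0$ as $h$.

**Step 3: The linearized equation.** Let $w=u-v$ and $F=A(\nabla u)-A(\nabla v)$. On the annulus just described, $F=\mathbf a\nabla w$ with $\mathbf a=\int_0^1D_\xi A(\nabla v+s\nabla w)\,ds$. This matrix is symmetric. For $r_0$ small, its eigenvalues lie within a factor $C(p)$ of a fixed multiple of $|x|^{2-d+\beta}$. Extend it to $B_h$ with the same property.

Powers $|x|^s$ with $s>-d$ are admissible weights. So $\mathbf a$-harmonic functions satisfy the maximum principle, the Caccioppoli inequality, and oscillation decay with an exponent $\gamma=\gamma(d,p)>0$ [21, Chapters 1, 3 and 6].

Fix $8h<r<r_0$. Let $\zeta$ be a cutoff with $\zeta=0$ on $B_{2h}$ and $\zeta=1$ outside $B_{3h}$. Put $\hat w=\zeta w+(1-\zeta)w_0$, where $w_0$ is a value of $w$ on $\partial B_{2h}$. Let $\tilde w$ be $\mathbf a$-harmonic in $B_r$ with the boundary values of $\hat w$, and put $\varphi=\zeta\tilde w+(1-\zeta)\tilde w(0)$.

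The oscillation of $\tilde w$ on $B_{4h}$ is at most $\epsilon_0=Cr^{-\beta}(h/r)^\gamma$. On $B_{3h}\setminus B_{2h}$ we therefore have
$$\operatorname{avg}\big(|\nabla\tilde w|+|\nabla\varphi|\big)\le C\epsilon_0/h,\qquad|F|+|\mathbf a\nabla\hat w|\le Ch^{1-d}.$$
Elsewhere in $B_r$, $F\cdot\nabla\varphi=\mathbf a\nabla\hat w\cdot\nabla\tilde w$. Hence
$$\int_{B_r}F\cdot\nabla\varphi\ge\int_{B_r}\mathbf a\nabla\hat w\cdot\nabla\tilde w-C\epsilon_0=\int_{B_r}\mathbf a\nabla\tilde w\cdot\nabla\tilde w-C\epsilon_0\ge-C\epsilon_0.$$

Do this at every pole, and extend $\varphi$ by $w$ to $E=\Omega\setminus\bigcup_iB(y_i,r)$. This is an admissible test function, since $F$ is bounded on the annuli. It is constant on each $B(y_i,2h)$, where the two sources have the same integral, so $\int_\Omega F\cdot\nabla\varphi=0$. It follows that $\int_E\mathsf e(\nabla u,\nabla v)\le C\epsilon_0$. Take $r$ to be a small positive power of $h$ and apply Lemma 2.3. ∎

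## 3 Convergence rates for bounded data

**Lemma 3.1.** *For each $w\in L^p(\Omega)$ there is $\bar w\in W^{1,p}(\Omega)$ with*
$$\|\nabla\bar w\|_p+\varepsilon^{-1}\|w-\bar w\|_p\le C\mathcal E(w)^{1/p}.$$

*Proof.* Put $\bar w(x)=\int_\Omega k(x,y)w(y)\,dy$, where $k(x,y)$ is $\varphi_{r_\eta\varepsilon}(x-y)$ normalized so that $\int_\Omega k\,dy=1$. Then $\int_\Omega\nabla_xk\,dy=0$ and $|k|+\varepsilon|\nabla_xk|\le C\varepsilon^{-d}\mathbf 1_{|x-y|\le r_\eta\varepsilon}$. In both $\nabla\bar w$ and $\bar w-w$, replace $w(y)$ by $w(y)-w(x)$. The claim follows from Jensen's inequality and (1.3). ∎

In particular, $\mathcal E$ satisfies a Poincaré inequality and the graph is connected.

**Proposition 3.2.** *Let $u$ have source $\mu_n\in\mathcal M$, with $|\mu_n(\{x\})|\le H/n$ at every vertex. Then $f(x)=n\mu_n(\{\Pi x\})\rho_n(x)$ is a bounded source in $\mathcal M$ with $W(f,\mu_n)\le\varepsilon$, and*
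$$\inf_{b\in\mathbb R}\|u-u_f-b\|_p\le CH^{1/(p-1)}\varkappa^\alpha.$$

*Proof.* The statements about $f$ follow from the properties of $\Pi$. By homogeneity we may take $H=1$. Put $h=\sqrt\varepsilon$, $R=R_h$, $s=h+\theta\le C\varkappa^\alpha$ and $\mathcal E_0(w)=\int\rho^2|\nabla w|^p$. By (1.6) and Lemma 3.1,
$$\|Rw-w\|_p\le Ch\min\big(\mathcal E_0(w),\mathcal E(w)\big)^{1/p}.$$
We claim that
$$\mathcal E(Rw)\le(1+Cs)\mathcal E_0(w),\qquad\mathcal E_0(Rw)\le(1+Cs)\mathcal E(w).\tag{3.1}$$

For $y=x+\varepsilon z$, the kernel $\eta(|\Pi x-\Pi y|/\varepsilon)$ lies between $\eta^-(z)=\eta(|z|+2\theta)$ and $\eta^+(z)=\eta((|z|-2\theta)_+)$. Since $\eta$ is monotone,
$$\int\eta^\pm(z)|\xi\cdot z|^p\,dz=(1+O(\theta))\sigma_\eta|\xi|^p.$$
Replacing $\rho_n$ by $\rho$, moving the argument of $\rho$ by $O(h)$, and changing variables by $S_h$ each cost a factor $1+O(s)$.

For the first inequality in (3.1), note that $Rw$ is defined on $\Omega'=\Omega+B(0,2\varepsilon)$. Extend $\rho$ to a Lipschitz function there. Writing differences as integrals along segments gives $\mathcal E(Rw)\le(1+Cs)\int_{\Omega'}\rho^2|\nabla Rw|^p$. A change of variables and Jensen's inequality for the convolution finish the estimate.

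For the second, let $w_h=\varphi_h*w$. Splitting $w=\bar w+(w-\bar w)$ gives $\|\nabla^2w_h\|_{L^p(\Omega_h)}\le Ch^{-1}\mathcal E(w)^{1/p}$. Thus for $|z|\le1$,
$$\Big\|\nabla w_h\cdot z-\frac{w_h(\cdot+\varepsilon z)-w_h}\varepsilon\Big\|_{L^p(\Omega_{4h})}\le Ch\,\mathcal E(w)^{1/p}.$$
By Jensen's inequality, the $p$-th power of the difference quotient has integral at most $(1+Cs)\sigma_\eta\mathcal E(w)$ against $\rho^2\eta^-\,dx\,dz$ on $\Omega_{4h}\times\mathbb R^d$. Minkowski's inequality then gives $\int_{\Omega_{4h}}\rho^2|\nabla w_h|^p\le(1+Cs)\mathcal E(w)$. A change of variables completes the proof of (3.1).

Let $I(w)=\frac1p\mathcal E(w)-\int fw$, and define $I_0$ in the same way from $\mathcal E_0$. Averaging over the cells of $\Pi$ with weight $\rho_n$ does not increase $I$. So $u$ minimizes $I$ over all of $L^p(\Omega)$. By the Poincaré inequalities, $\mathcal E(u)+\mathcal E_0(u_f)\le C$. Hence
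$$I_0(Ru)\le I(u)+Cs\le I(Ru_f)+Cs\le I_0(u_f)+Cs.$$
Uniform convexity gives $\int\mathsf e(\nabla Ru,\nabla u_f)\le Cs$. Conclude by (2.2), the Poincaré inequality, and $\|Ru-u\|_p\le Ch$. ∎

## 4 Regularization on the graph

Graph solutions have spikes at the labels, so Lemma 2.1 does not carry over. The following substitute is enough.

**Lemma 4.1.** *If $u$ has median zero and a source in $\mathcal M$, then for every measurable $E\subset\Omega$,*
$$\int_E|u|^{p-1}+\varepsilon\iint_{E\times\Omega}J|Du|^{p-1}\le C(|E|^\alpha+\varepsilon^\alpha).$$

*Proof.* Testing (1.4) with $T_ku$ gives
$$\mathcal E(T_ku)\le\iint J|Du|^{p-1}|DT_ku|\le k.\tag{4.1}$$
Apply Lemma 3.1 and the Sobolev–Poincaré inequality. For some constant $b$, the set $\{|T_ku-b|\ge k/2\}$ has measure at most
$$\Theta_k=Ck^{-d'(p-1)}+C\varepsilon^pk^{1-p}.$$
If $\Theta_k<|\Omega|/2$, the median condition forces $|b|<k/2$. So in every case
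$$|\{|u|\ge k\}|\le2\Theta_k.\tag{4.2}$$

Let $k_*=\varepsilon^{-d/(p-1)}$. Then $|\{|u|\ge k_*/2\}|=o(\varepsilon^d)$. So for each $x$, the points $y\in\Omega\cap B(x,r_\eta\varepsilon)$ with $|u(y)|<k_*/2$ have measure at least $c\varepsilon^d$. If $|u(x)|\ge k_*$, such points satisfy $|Du|\ge|u(x)|/2$ and $|DT_{k_*}u|\ge k_*/2$. By (4.1) and (1.3), with $U(x,y)=\max(|u(x)|,|u(y)|)$,
$$\int_{\{|u|\ge k_*\}}|u|^{p-1}\le C\varepsilon^p,\qquad\varepsilon\iint_{\{U\ge k_*\}}J|Du|^{p-1}\le C\varepsilon.$$

For $k\ge1$, Hölder's inequality, (4.1) and (4.2) give
$$\int_{\{k\le|u|<2k\}}|u|^{p-1}+\varepsilon\iint_{\{k\le U<2k\}}J|Du|^{p-1}\le Ck^{p-1}\Theta_k+Ck^{1/p'}\Theta_k^{1/p}\le C(k^{-\alpha}+\varepsilon).$$
Sum over the dyadic levels below $k_*$. The regions $\{|u|\ge k\}$ and $\{U\ge k\}$ then contribute at most $Ck^{-\alpha}+C\varepsilon\log(1/\varepsilon)$ to the integrals in the lemma. The remaining parts contribute at most $k^{p-1}|E|+Ck^{1/p'}|E|^{1/p}$. Take $k$ to be a small negative power of $\min(1,|E|)$. ∎

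As in Section 2.1, the normalization of $u_n$ bounds its median. Hence $\int|u_n|^{p-1}\le C$.

**Proposition 4.2.** *Let $u_n$ have source $\mu_n\in\mathcal M$, and let $H\ge C$. There is a graph function $\tilde u$ with source $\tilde\mu\in\mathcal M$ such that $|\tilde\mu(\{x\})|\le H/n$ at every vertex and*
$$W(\tilde\mu,\mu_n)+\int|\tilde u-u_n|^{p-1}\le C(H^{-\alpha}+\varepsilon^\alpha).$$

*Proof.* Let $\tilde u$ minimize
$$\frac1p\mathcal E(w)+\frac Hn\sum_x|w(x)-u_n(x)|,$$
and let $\tilde\mu$ be its source. By optimality, $|\tilde\mu(\{x\})|\le H/n$ at every vertex. Moreover, $\tilde\mu(\{x\})=\frac Hn\operatorname{sign}(u_n-\tilde u)(x)$ wherever $u_n(x)\neq\tilde u(x)$.

Let $\psi(x)=\operatorname{sign}\tilde\mu(\{x\})$. Whenever $D(u_n-\tilde u)>0$ we have $D\psi\ge0$. By (1.4),
$$\int\psi\,d(\mu_n-\tilde\mu)=\iint J\big[(Du_n)^{\langle p-1\rangle}-(D\tilde u)^{\langle p-1\rangle}\big]D\psi\ge0.$$
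Therefore $|\tilde\mu|(\overline\Omega)\le|\mu_n|(\overline\Omega)\le1$. In particular, $\tilde u\neq u_n$ on at most $n/H$ vertices, so $E=\{\tilde u\ne u_n\}\subset\Omega$ has $|E|\le C/H$.

Testing with $1$-Lipschitz functions gives
$$W(\tilde\mu,\mu_n)\le2\varepsilon\iint_{E\times\Omega}J\big(|Du_n|^{p-1}+|D\tilde u|^{p-1}\big).$$
The two functions agree on most of $\Omega$, so $\tilde u$ also has a bounded median. Apply Lemma 4.1 to each function minus its median. ∎

## 5 Combination: Convergence rates for nonlinear Poisson learning

**Theorem 5.1 (Main theorem).** *Under Assumption 1.1 there are $c,C>0$ and $\alpha=\alpha(d,p)>0$ with the following property. If $\varkappa\le c$, then with probability at least $1-Cn^{-2}$ the statements below hold simultaneously for all $\mu\in\mathcal M$ and all $\mu_n\in\mathcal M$ supported on $\mathcal X_n$.*

*(i) There is a bounded source $f\in\mathcal M$ with*
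$$W(f,\mu_n)+\int_\Omega|u_n-u_f|^{p-1}\le C\varkappa^\alpha.$$

*(ii) We have*
$$\int_\Omega|u_n-u_\mu|^{p-1}\le C\log\Big(2+\frac1{\varkappa+W(\mu_n,\mu)}\Big)^{-\alpha}.$$

*(iii) If $\mu$ is as in Theorem 2.7, then*
$$\int_\Omega|u_n-u_\mu|^{p-1}\le C_\mu\big(\varkappa+W(\mu_n,\mu)\big)^\alpha.$$

*Proof.* Work on the event of Section 1.3. Apply Proposition 4.2 with $H$ a small negative power of $\varkappa$, and then apply Proposition 3.2 to $\tilde u$. We obtain $f\in\mathcal M$ and $b\in\mathbb R$ with
$$W(f,\mu_n)+\int|u_n-u_f-b|^{p-1}\le C\varkappa^\alpha.$$
Since $\int\rho_nu_n^{\langle p-1\rangle}=0$, we have $|\int\rho\,u_n^{\langle p-1\rangle}|\le C\theta$. Lemma 2.2 gives $|b|\le C\varkappa^\alpha$, which proves (i).

Now $W(f,\mu)\le C(\varkappa+W(\mu_n,\mu))^\alpha$. Statements (ii) and (iii) follow from Theorems 2.4 and 2.7. ∎

On the same event, $W(\tau_\#\mu,\mu)\le\varepsilon$, which gives the rates stated in Section 1.2. In (ii) the labels may lie on $\partial\Omega$, may grow in number, and may be chosen after seeing the data.

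For $\varepsilon=n^{-q}$ with $0<q<1/d$, the rate in (ii) is a negative power of $\log n$. The next result shows that this cannot be improved beyond the exponent.

**Theorem 5.2.** *Let $\Omega=B(0,1)$, let $\rho$ be constant, and let $p\neq2$. For all large $n$ there are deterministic $\mu,\nu\in\mathcal M$ such that, with probability at least $1-C/n$, we have $\tau_\#\mu=\tau_\#\nu$. On this event, the common solution $u_n$ satisfies, for every bandwidth at which it is defined,*
$$\max\Big\{\int|u_n-u_\mu|^{p-1},\ \int|u_n-u_\nu|^{p-1}\Big\}\ge c(\log n)^{-\alpha'}.$$

*Proof.* Take $\mu,\nu$ from Theorem 2.6 with $\delta=n^{-3}$. By a union bound, with probability at least $1-Cn^2\delta$ the numbers $|x_i|$ differ pairwise by more than $2\delta$. Then $\tau$ is constant on $\overline B(0,\delta)$, so $\tau_\#(\mu-\nu)=0$. The lower bound follows from Theorem 2.6 and the triangle inequality. ∎

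**Remark 5.3 (Errors at the vertices).** For fixed $\mu$, the bounds in Theorem 5.1 (ii) and (iii) also hold for $\frac1n\sum_i|u_n(x_i)-u_\mu(x_i)|^{p-1}$, with probability at least $1-C\varepsilon^\alpha$. To see this, let $\xi=R_hT_ku_\mu$ with $h=\sqrt\varepsilon$ and $k=\varepsilon^{-1/4}$. Then $|\xi\circ\Pi-\xi|\le C\varepsilon^{1/4}$, and (1.6), (2.4) and (2.5) give $\int|u_\mu-\xi|^{p-1}\le C\varepsilon^\alpha$. Compare $u_n$ with $\xi$ through $\Pi$, and apply Markov's inequality to $\frac1n\sum_i|u_\mu-\xi|^{p-1}(x_i)$.
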